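# Special subsets of ${}^{\mathrm{cf}(\mu)}\mu$ by an exchange of quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shelah's paper 620 produces generalized Luzin sequences for Fubini products of bounded ideals, without assuming $2^\mu=\mu^+$. We prove it in a few lines: a scale permits an exchange of two filter quantifiers, and such exchanges can be iterated. The same lemma reduces the nonstationary and club guessing versions to a single factor. We also give a short proof of that paper's theorem on free calibers of Maharam measure algebras.

## Annotated Content

**§0. Introduction**

**§1. The framework and the main theorem**

[We prove the product lemma (1.3) and read off the main theorem. No earlier result is quoted.]

**§2. Sequences for nonstationary ideals**

[When $2^\mu$ is regular, the product lemma and a diagonal intersection show that it suffices to avoid fewer than $2^\mu$ sequences of small sets in one factor (2.2). We then do this for nonstationary sets.]

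**§3. Sequences for club guessing ideals**

[We do the same for club guessing. This section alone quotes the revised GCH theorem.]

**§4. Independent subsets of measure algebras**

[Independence is witnessed by two density points that differ in one coordinate. This section does not depend on §1–§3.]

## §0. Introduction

The paper [Sh:620] has two themes: special subsets of products $\prod_{i<\delta}\lambda_i$, and free calibers. Its introduction divides the existence problem for special subsets into five cases and singles out one as "Main Case 3". This is Theorem 0.2 below. We also treat the other four cases, and the positive theorem on measure algebras.

**Notation.**

1. $J$ is a proper ideal on $\delta$, and $i$ ranges over $\delta$. For an ideal $I$ on $\mathrm{Dom}(I)$, $I^+$ is the family of subsets of $\mathrm{Dom}(I)$ not in $I$.
2. $(\forall^I x)\,\varphi(x)$ means $\{x:\neg\varphi(x)\}\in I$. "Almost all $i$" means $\forall^J i$.
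3. The Fubini product $\bigotimes_{\ell<n}I^\ell$, where $0<n<\omega$, consists of the sets $A$ such that
$$(\forall^{I^0}x_0)\cdots(\forall^{I^{n-1}}x_{n-1})\ \langle x_0,\dots,x_{n-1}\rangle\notin A.$$
4. $J^{\rm bd}_\kappa$ is the ideal of bounded subsets of $\kappa$. The ideal $J^{{\rm nst},\sigma}_\kappa$ consists of the subsets of $\kappa$ whose points of cofinality $\sigma$ form a nonstationary set.
5. Suppose $S\subseteq\kappa$ and $C_\gamma$ is a club of $\gamma$ for $\gamma\in S$. Then $A\in\mathrm{id}^a(\bar C)$ means that for some club $E$ of $\kappa$, no $\gamma\in A\cap S$ has $C_\gamma\subseteq E$. This ideal may be improper.
6. All $\lambda_i$ and $\lambda_{\ell,i}$ are infinite regular cardinals. A *scale* in $\prod_i\lambda_i/J$ is a $<_J$-increasing cofinal sequence of regular length. That length is $\mathrm{tcf}(\prod_i\lambda_i/J)$.

**0.1 Definition.** Let $\bar I=\langle I_i:i<\delta\rangle$, and let $\eta_x\in\prod_i\mathrm{Dom}(I_i)$ for $x\in\mathrm{Dom}(I)$. The family $\bar\eta$ is an *$(I,J)$-sequence for $\bar I$* if
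$$X\in I^+\quad\Longrightarrow\quad(\forall^J i)\ \{\eta_x(i):x\in X\}\in I_i^+.$$
For $I=J^{\rm bd}_\lambda$ it is called a *$(\lambda,J)$-sequence*.

**0.2 Main Theorem** ([Sh:620, Main Case 3 and Claim 5.2]). *Assume*

- (a) *for each $\ell<n$, $\langle f_{\ell,\alpha}:\alpha<\lambda_\ell\rangle$ is a scale in $\prod_i\lambda_{\ell,i}/J$;*
- (b) *$f_{\bar\alpha}(i)=\langle f_{\ell,\alpha_\ell}(i):\ell<n\rangle$ for $\bar\alpha\in\prod_{\ell<n}\lambda_\ell$.*

*Then the $f_{\bar\alpha}$ form a $(\bigotimes_\ell J^{\rm bd}_{\lambda_\ell},J)$-sequence for $\langle\bigotimes_\ell J^{\rm bd}_{\lambda_{\ell,i}}:i<\delta\rangle$.*

No order is imposed on the $\lambda_{\ell,i}$; in the applications they decrease with $\ell$. Case 1 is the instance $n=1$, and Case 2 is 1.4 below. Cases 4 and 5 are the two parts of the next theorem.

**0.3 Theorem** (cf. [Sh:620, 9.1, 9.4, 9.9]). *Assume*

- (a) *$\mu$ is strong limit singular, $\delta<\mu$, and $\lambda=2^\mu$ is regular;*
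- (b) *$\sigma=\mathrm{cf}(\sigma)<\lambda_{\ell,i}<\mu$ for $\ell<n$ and $i<\delta$;*
- (c) *$\mathrm{tcf}(\prod_i\lambda_{\ell,i}/J)=\lambda$ for $\ell<n$.*

*Then there is a $(\lambda,J)$-sequence for $\langle\bigotimes_\ell I^\ell_i:i<\delta\rangle$ in each of the following cases:*

1. *$\sigma>|\delta|$ and $I^\ell_i=J^{{\rm nst},\sigma}_{\lambda_{\ell,i}}$;*
2. *$\sigma>\aleph_0$ and $I^\ell_i=\mathrm{id}^a(\bar C^{\ell,i})$, for suitable $\bar C^{\ell,i}$ defined on points of cofinality $\sigma$.*

On the second theme we prove the following.

**0.4 Theorem** ([Sh:620, Fact 2.1]). *Assume $\beth_2\le\mu=\mu^{\aleph_0}<\mathrm{cf}(\lambda)\le\lambda\le2^\mu$. Then any $\lambda$ distinct elements of the measure algebra of $2^\Gamma$ include $\lambda$ elements that are independent in the Boolean sense.*

\* \* \*

**Earlier work.** Shelah proves 0.2 by contradiction. He introduces the iterated sections of the projections of $X$ and their threshold functions. He then builds a member of $X$ by a recursion with two invariants, one modulo $J$ and one in $X$. Here the one-factor statement is put in a form that can be applied $n$ times in a row, and this construction is no longer needed. The same step replaces the functions and the block-by-block recursion in his §9.

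Several ingredients are borrowed. The phrase "runs away" is Shelah's informal description of Definition 0.1. Claim 2.3 is the argument inside his proof of 9.1, and his Remark 9.3(3) suggests thinning out a sequence. The enumeration in 2.2 is the classical construction of Mahlo and Luzin. The treatment of $I[\lambda_i]$ in §3 follows [Sh:420, §1].

For 0.4 the closest later work is by Džamonja and Plebanek [DP], who simplify Shelah's proof. We cite their argument from memory, and credit to it the use of minimal supports and Lebesgue density here. Step 1 in §4 contains the standard argument of Engelking and Karłowicz [EK]. The saving is in Steps 2 and 3, which need no ideals attached to individual elements, no inner and outer projections, and no Fubini argument over the shared coordinates.

The case of singular $2^\mu$ and the remaining results on Boolean algebras in [Sh:620] are not considered.

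## §1. The framework and the main theorem

**1.1 Definition.** The family $\langle\eta_x:x\in\mathrm{Dom}(I)\rangle$ *runs away from $\bar I$ modulo $I$* if, whenever $A_i\in I_i$ for all $i$,
$$(\forall^I x)(\forall^J i)\ \eta_x(i)\notin A_i.$$
Equivalently, for every property $\varphi$,
$$(\forall^J i)(\forall^{I_i}y)\ \varphi(i,y)\quad\Longrightarrow\quad(\forall^I x)(\forall^J i)\ \varphi(i,\eta_x(i)).\tag{$*$}$$

[Why equivalently? Given $\varphi$, let $A_i=\{y:\neg\varphi(i,y)\}$ if this set is in $I_i$, and $A_i=\emptyset$ otherwise. Conversely, let $\varphi(i,y)$ say $y\notin A_i$.]

**1.2 Fact.**

1. *A family that runs away from $\bar I$ modulo $I$ is an $(I,J)$-sequence for $\bar I$.*
2. *A scale $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod_i\lambda_i/J$ runs away from $\langle J^{\rm bd}_{\lambda_i}:i<\delta\rangle$ modulo $J^{\rm bd}_\lambda$.*

**Proof.** 1) Let $X\in I^+$ and $X_i=\{\eta_x(i):x\in X\}$. Put $A_i=X_i$ if $X_i\in I_i$, and $A_i=\emptyset$ otherwise. Some $x\in X$ has $\eta_x(i)\in X_i\setminus A_i$ for almost all $i$. For those $i$ we have $X_i\notin I_i$.

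2) The function $i\mapsto\sup A_i$ is $<_J f_\alpha$ for all large $\alpha$. $\square_{1.2}$

**1.3 Lemma.** *Assume that $\bar\eta^\ell$ runs away from $\langle I^\ell_i:i<\delta\rangle$ modulo $I^\ell$, for each $\ell<n$. Then the family*
$$\eta_{\bar x}(i)=\langle\eta^\ell_{x_\ell}(i):\ell<n\rangle$$
*runs away from $\langle\bigotimes_\ell I^\ell_i:i<\delta\rangle$ modulo $\bigotimes_\ell I^\ell$.*

**Proof.** Fubini products are associative, so it suffices to take $n=2$. Apply $(*)$ to $\bar\eta^0$, and then, for each fixed $x_0$, to $\bar\eta^1$:
$$\begin{aligned}
&(\forall^J i)(\forall^{I^0_i}y_0)(\forall^{I^1_i}y_1)\ \varphi(i,y_0,y_1)\\
\Longrightarrow\ &(\forall^{I^0}x_0)(\forall^J i)(\forall^{I^1_i}y_1)\ \varphi(i,\eta^0_{x_0}(i),y_1)\\
\Longrightarrow\ &(\forall^{I^0}x_0)(\forall^{I^1}x_1)(\forall^J i)\ \varphi(i,\eta^0_{x_0}(i),\eta^1_{x_1}(i)).
\end{aligned}$$
This is $(*)$ for the product. $\square_{1.3}$

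**Proof of the Main Theorem.** Apply 1.2(2), 1.3 and 1.2(1), in that order. $\square_{0.2}$

**1.4 Conclusion** (Case 2; [Sh:620, 4.11]). *Assume*

- (a) *for each $i$, the finite sequence $\langle\lambda_{\ell,i}:\ell<n_i\rangle$ is strictly increasing;*
- (b) *$J'$ is generated by the sets $\{(\ell,i):i\in B,\ \ell<n_i\}$ for $B\in J$;*
- (c) *$\langle f_\alpha:\alpha<\lambda\rangle$ is a scale in $\prod_{\ell,i}\lambda_{\ell,i}/J'$.*

*Then $\eta_\alpha(i)=\langle f_\alpha(\ell,i):\ell<n_i\rangle$ defines a $(\lambda,J)$-sequence for $\langle\bigotimes_{\ell<n_i}J^{\rm bd}_{\lambda_{\ell,i}}:i<\delta\rangle$.*

**Proof.** Let $A_i$ belong to the $i$-th ideal. In the formula expressing this, the bound for $x_\ell$ depends on $\langle x_0,\dots,x_{\ell-1}\rangle$. There are fewer than $\lambda_{\ell,i}$ such tuples, so one bound $g(\ell,i)<\lambda_{\ell,i}$ serves for them all. For large $\alpha$ we have $g<_{J'}f_\alpha$, and hence $\eta_\alpha(i)\notin A_i$ for almost all $i$. Now use 1.2(1). $\square_{1.4}$

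**1.5 Remark.** Let $\bar\eta$ be an $(I,J)$-sequence for $\bar I$, and let each $\bar\nu^i$ be an $(I_i,J_i)$-sequence for $\langle I_{i,\varepsilon}\rangle_\varepsilon$. By two uses of 0.1, the functions $(i,\varepsilon)\mapsto\nu^i_{\eta_x(i)}(\varepsilon)$ form an $(I,J^*)$-sequence for $\langle I_{i,\varepsilon}\rangle_{i,\varepsilon}$, where $\forall^{J^*}(i,\varepsilon)$ means $(\forall^J i)(\forall^{J_i}\varepsilon)$. Taking $\bar\eta$ from 1.4 and $\bar\nu^i$ from 0.2 gives the sequence of [Sh:620, 5.4].

## §2. Sequences for nonstationary ideals

**2.1 Definition.** A function $\eta\in\prod_i\mathrm{Dom}(I_i)$ *avoids* $\bar A\in\prod_iI_i$ if $\eta(i)\notin A_i$ for almost all $i$. The sequence $\bar I$ is *$\lambda$-avoidable* if any fewer than $\lambda$ members of $\prod_iI_i$ are avoided by a single function.

**2.2 Lemma.** *Assume*

- (a) *$\mu$ is infinite and $\lambda=2^\mu$ is regular;*
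- (b) *$\delta$ and all the sets $\mathrm{Dom}(I^\ell_i)$ have cardinality at most $\mu$;*
- (c) *$\bar I^\ell=\langle I^\ell_i:i<\delta\rangle$ is $\lambda$-avoidable for each $\ell<n$, and $I_i=\bigotimes_\ell I^\ell_i$.*

*Then there is a $(\lambda,J)$-sequence $\bar\eta$ for $\langle I_i:i<\delta\rangle$. Moreover, if $0<m<\omega$ and $A_i\in I_i^{\otimes m}$ for all $i$, then all large enough $\alpha_0<\dots<\alpha_{m-1}<\lambda$ satisfy*
$$(\forall^J i)\ \langle\eta_{\alpha_k}(i):k<m\rangle\notin A_i.$$

**Proof.** List $\prod_iI^\ell_i$ in length $\lambda$, and let $g^\ell_\gamma$ avoid the first $\gamma$ entries. Then $\bar g^\ell$ runs away from $\bar I^\ell$ modulo $I=J^{\rm bd}_\lambda$. Given $m$ and $\bar A$, Lemma 1.3 with $mn$ factors yields
$$(\forall^I\gamma_0)\cdots(\forall^I\gamma_{mn-1})\ \Big[(\forall^J i)\ \langle g^{\,k\bmod n}_{\gamma_k}(i):k<mn\rangle\notin A_i\Big].$$
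The ordinals closed under the functions supplying the bounds for the $\gamma_k$ form a club of $\lambda$. Every increasing tuple from this club satisfies the formula in brackets.

There are at most $\lambda$ pairs $(m,\bar A)$. Let $\langle\gamma(\beta):\beta<\lambda\rangle$ enumerate, in increasing order, a diagonal intersection of their clubs. Each of the clubs contains a tail of this sequence. Therefore
$$\eta_\alpha(i)=\langle g^\ell_{\gamma(n\cdot\alpha+\ell)}(i):\ell<n\rangle$$
satisfies the last assertion. The first follows from the case $m=1$ and 1.2(1). $\square_{2.2}$

A *club sequence* is a sequence $\bar E=\langle E_i:i<\delta\rangle$ with $E_i$ a club of $\lambda_i$. We write $\mathrm{acc}(E)$ for the set of limit points of $E$.

**2.3 Claim.** *Assume*

- (a) *$\mathrm{tcf}(\prod_i\lambda_i/J)=\lambda$, and $|\delta|<\theta=\mathrm{cf}(\theta)<\lambda_i$ for all $i$;*
- (b) *$\mathcal E$ is a family of fewer than $\lambda$ club sequences.*

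*Then there are $g_\varepsilon\in\prod_i\lambda_i$ for $\varepsilon\le\theta$, increasing and continuous in each coordinate, such that every $\bar E\in\mathcal E$ satisfies $(\forall^J i)\ g_\theta(i)\in\mathrm{acc}(E_i)$.*

**Proof.** Start with $g_0=0$ and take suprema at limits. Let $g_{\varepsilon+1}$ be any function that exceeds $g_\varepsilon$ everywhere and is $<_J$-above each function $i\mapsto\min(E_i\setminus g_\varepsilon(i))$, for $\bar E\in\mathcal E$.

Fix $\bar E$ and let $B=\{i:g_\theta(i)\notin\mathrm{acc}(E_i)\}$. Since $|B|<\theta$, a single $\varepsilon<\theta$ satisfies $E_i\cap[g_\varepsilon(i),g_\theta(i))=\emptyset$ for all $i\in B$. By the choice of $g_{\varepsilon+1}$, we have $B\in J$. $\square_{2.3}$

**Proof of 0.3(1).** By 2.3 with $\theta=\sigma$, each $\langle J^{{\rm nst},\sigma}_{\lambda_{\ell,i}}:i<\delta\rangle$ is $\lambda$-avoidable. Apply 2.2. $\square_{0.3(1)}$

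**2.4 Remark.** 1) The same sequence works for smaller ideals, such as products of the full nonstationary ideals or of the bounded ideals. The last assertion of 2.2 gives the first clause in the definition of a "super" sequence [Sh:620, 3.2].

2) If the number $n_i$ of factors varies, apply the theorem on each $J$-positive set $\delta_n=\{i:n_i=n\}$ and paste the sequences together. This works modulo $\{B:(\forall n)\ B\cap\delta_n\in J\}$, when that ideal is proper.

3) Lemmas 9.1 and 9.9 of [Sh:620] use functions $F$ that compute the sets to be avoided from earlier blocks of $\eta_\alpha$ and finitely many earlier $\eta_\beta$. Some restriction on $F$ is needed, since an arbitrary $F$ could recover $\eta_\alpha$ from its first block for unboundedly many $\alpha$. For any prescribed list of $\lambda$ functions, that formulation also follows from avoidability. Choose $\eta_\alpha$ block by block, obeying the first $\alpha$ functions; each step then faces fewer than $\lambda$ demands.

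## §3. Sequences for club guessing ideals

Given a list $\langle a_\xi:\xi<\kappa\rangle$ of bounded subsets of $\kappa$, a singular ordinal $\gamma<\kappa$ is *approachable* if it has a cofinal subset of type $\mathrm{cf}(\gamma)$ whose proper initial segments all occur in the list before $\gamma$. A set belongs to $I[\kappa]$ if, for some list, all its points in some club are approachable.

We quote the revised GCH theorem.

**3.1 Theorem** ([Sh:460, 0.1 and 1.2(4)]). *If $\mu$ is strong limit singular and $\chi\ge\mu$, there are $\kappa<\mu$ and $\mathcal P\subseteq[\chi]^{<\mu}$ with $|\mathcal P|\le\chi$ such that each member of $[\chi]^{<\mu}$ is a union of fewer than $\kappa$ members of $\mathcal P$.*

**3.2 Lemma.** *Assume*

- (a) *$\mu$ is strong limit singular and $\delta<\mu$;*
- (b) *$\aleph_0<\sigma=\mathrm{cf}(\sigma)<\lambda_i<\mu$ for all $i$;*
- (c) *$\mathrm{tcf}(\prod_i\lambda_i/J)=\lambda>\mu$.*

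*Then there are sets $S_i\in I[\lambda_i]$ of points of cofinality $\sigma$, and clubs $C^i_\gamma\subseteq\gamma$ for $\gamma\in S_i$, such that $\langle\mathrm{id}^a(\bar C^i):i<\delta\rangle$ is $\lambda$-avoidable. In particular, for almost all $i$ the ideal is proper and $S_i$ is stationary.*

**Proof.** For $\rho<\mu$ we have $\{i:\lambda_i\le\rho\}\in J$, because the product over this set has fewer than $\lambda$ members.

For each limit $\gamma<\mu$ fix an increasing continuous cofinal map $e_\gamma:\mathrm{cf}(\gamma)\to\gamma$. For each $i$, list in length $\lambda_i$ the empty set and all subsets of the sets $\mathrm{Rang}(e_\gamma)$ with $\gamma<\lambda_i$ and $2^{\mathrm{cf}(\gamma)}<\lambda_i$. Let $S_i$ consist of the points of cofinality $\sigma$ approachable for this list. It suffices to prove:

$(\otimes)$ For every family $\mathcal E$ of fewer than $\lambda$ club sequences there are $\eta\in\prod_i\lambda_i$ and clubs $d_i\subseteq\sigma$ such that each $\bar E\in\mathcal E$ satisfies
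$$(\forall^J i)\ \big[\eta(i)\in S_i\text{ and }e_{\eta(i)}[d_i]\subseteq E_i\big].$$

[Why? There are fewer than $\mu$ sequences $\bar d$. If each failed for some family, the union of these families would contradict $(\otimes)$. So one $\bar d$ works for every $\mathcal E$. Put $C^i_\gamma=e_\gamma[d_i]$.]

Fix $\mathcal E$. By 3.1 there are a regular $\theta$ with $\sigma+|\delta|<\theta<\mu$ and a family $\mathcal P\subseteq[\mathcal E]^{<\mu}$ with $|\mathcal P|<\lambda$, such that each member of $[\mathcal E]^{<\mu}$ is covered by fewer than $\theta$ members of $\mathcal P$. Ignoring a set in $J$, assume $2^\theta<\lambda_i$ for all $i$.

For $P\in\mathcal P$ let $E^P_i=\bigcap_{\bar E\in P}E_i$ if $0<|P|<\lambda_i$, and $E^P_i=\lambda_i$ otherwise. Apply the construction of 2.3 to the sequences $\bar E^P$. As $2^\theta<\lambda_i$, we may take $g_{\varepsilon+1}(i)$ so large that every subset of $\{g_\zeta(i):\zeta\le\varepsilon\}$ occurring in the $i$-th list occurs before $g_{\varepsilon+1}(i)$.

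Call $\{(\varepsilon,i):g_\varepsilon(i)\in E_i\}$ the *trace* of $\bar E$. There are at most $2^\theta<\mu$ traces. So for some $\mathcal Q\in[\mathcal P]^{<\theta}$, every member of $\mathcal E$ has the same trace as a member of $\bigcup\mathcal Q$. Let $D$ be the set of $\varepsilon<\theta$ such that, for all $i$,

- $g_\varepsilon(i)\in\mathrm{Rang}(e_{g_\theta(i)})$;
- $g_\varepsilon(i)\in E^P_i$ whenever $P\in\mathcal Q$ and $g_\theta(i)\in\mathrm{acc}(E^P_i)$.

Then $D$ is an intersection of fewer than $\theta$ clubs of $\theta$, so it is a club. The statement
$$(\forall^J i)\ \{g_\varepsilon(i):\varepsilon\in D\}\subseteq E_i$$
holds for $\bar E\in\bigcup\mathcal Q$ and depends only on the trace. Hence it holds for all $\bar E\in\mathcal E$.

Take $\varepsilon^*\in D$ with $\mathrm{otp}(D\cap\varepsilon^*)=\sigma$. Put $\eta(i)=g_{\varepsilon^*}(i)$ and $c_i=\{g_\varepsilon(i):\varepsilon\in D\cap\varepsilon^*\}$. Then $c_i$ is a club of $\eta(i)$ of type $\sigma$. Its proper initial segments lie in $\mathrm{Rang}(e_{g_\theta(i)})$, so they are listed, and by construction they are listed before $\eta(i)$. Thus $\eta(i)\in S_i$. Finally, $d_i=e_{\eta(i)}^{-1}[c_i]$ is a club of $\sigma$, since $\sigma$ is uncountable. This proves $(\otimes)$. $\square_{3.2}$

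**Proof of 0.3(2).** Apply 3.2 for each $\ell<n$, and then 2.2. $\square_{0.3(2)}$

**3.3 Discussion.** Guessing only a tail of $C_\gamma$ defines a smaller ideal, so that version follows too.

The proof of [Sh:620, 9.9] invokes the argument of 2.3 at every level of a continuous chain. That argument covers the levels of cofinality greater than $|\delta|$, and we use 3.1 to reach the others. Since 3.1 is deep, we do not claim that this section is more elementary than the original. It does weaken $\sigma>|\delta|$ to $\sigma>\aleph_0$. It does not cover $\sigma=\aleph_0$, which the parenthetical variant of 9.9(g) would allow.

## §4. Independent subsets of measure algebras

**Proof of 0.4.** Let $a_\alpha$, for $\alpha<\lambda$, be the given elements.

**Step 1: a common shape.** Expand the indicator of $a_\alpha$ in the Walsh basis $w_s(x)=(-1)^{\sum_{k\in s}x(k)}$, where $s\subseteq\Gamma$ is finite. The union of the sets $s$ with nonzero coefficient is countable, and $a_\alpha$ depends only on these coordinates. Flipping any one of them changes the sign of a nonzero coefficient, so it changes $a_\alpha$. Hence, modulo null sets,
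$$a_\alpha=\{x\in2^\Gamma:x\circ f_\alpha\in A_\alpha\},$$
where $N_\alpha\le\omega$, the map $f_\alpha:N_\alpha\to\Gamma$ is injective, and $A_\alpha\subseteq2^{N_\alpha}$ is a Borel set that every flip of one coordinate changes by positive measure.

At most $\lambda\le2^\mu$ coordinates are used, so we may regard them as distinct subsets of $\mu$. Choose a countable $s_\alpha\subseteq\mu$ such that the sets $f_\alpha(k)\cap s_\alpha$, for $k<N_\alpha$, are distinct. The data
$$N_\alpha,\quad A_\alpha,\quad s_\alpha,\quad\langle f_\alpha(k)\cap s_\alpha:k<N_\alpha\rangle$$
take at most $\mu^{\aleph_0}<\mathrm{cf}(\lambda)$ values. So we may assume they are constant, and write $N$ and $A$. The $f_\alpha$ are then distinct, and
$$f_\alpha(k)=f_\beta(k')\quad\Longrightarrow\quad k=k'.\tag{1}$$

**Step 2: the subfamily.** For each ultrafilter $U$ on $N$, principal or not, let $R_U\subseteq\lambda$ index one representative of each class of the $f_\alpha$ under equality modulo $U$. Put $R=\bigcup_UR_U$.

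Fix $\alpha$. Every ultrafilter on $N$ contains one of the sets $\{k:f_\alpha(k)=f_\beta(k)\}$ with $\beta\in R$. By compactness, finitely many of these sets cover $N$. Thus $f_\alpha$ is determined by finitely many members of $R$ and finitely many subsets of $N$, whence $\lambda\le|R|+2^{\aleph_0}$. So $|R|=\lambda$. There are at most $\beth_2<\mathrm{cf}(\lambda)$ ultrafilters, so $|R_U|=\lambda$ for some $U$.

**Step 3: independence.** Write $a^1=a$, and $a^0$ for the complement of $a$. Let $u\subseteq R_U$ be finite and nonempty, and let $t:u\to2$. We show that $\bigcap_{\alpha\in u}a_\alpha^{t(\alpha)}$ has positive measure.

The $f_\alpha$ with $\alpha\in u$ are distinct modulo $U$, so their values are pairwise distinct at some $k^*<N$. Flipping $k^*$ carries a subset of $A^1$ of positive measure into $A^0$. By the Lebesgue density theorem, there are density points $y^1$ of $A^1$ and $y^0$ of $A^0$ that differ only at $k^*$. Choose a finite $r\le N$ such that, for $e=0,1$, the set $A^e$ has relative measure greater than $1-1/|u|$ in the cylinder $[y^e\restriction r]$.

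Consider the demands
$$x(f_\alpha(k))=y^{t(\alpha)}(k)\qquad(\alpha\in u,\ k<r).$$
By (1), two of them could conflict only for the same $k$. For $k\ne k^*$ they ask for the same value, and for $k=k^*$ they concern different coordinates. So they define a nonempty cylinder $Z$.

Again by (1), conditionally on $Z$ each $x\circ f_\alpha$ is uniformly distributed on $[y^{t(\alpha)}\restriction r]$. Hence each of the $|u|$ sets $Z\setminus a_\alpha^{t(\alpha)}$ has relative measure less than $1/|u|$ in $Z$. What remains of $Z$ has positive measure. $\square_{0.4}$
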